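\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Con}{\mathscr C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Kato Smoothing Effect for Regularized
Schr\"odinger Equations in Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the smoothing estimate of Aloui, Khenissi and
Robbiano for the damped Schr\"odinger equation outside an obstacle. It
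combines an energy inequality, a convex Morawetz multiplier and the classical
stabilization theorem for waves in a bounded domain. The endpoint Sobolev
exponents are included.
\end{abstract}

\tableofcontents

\section{Introduction and results}

The subject of this paper is the gain of half a derivative for a Schr\"odinger
equation outside an obstacle, in the presence of a localized dissipation of
order one. We give a new proof of a theorem of Aloui, Khenissi and
Robbiano~\cite{AKR}. We first describe the background of that theorem.

For the free equation in $\R^d$, inequalities of the type
\[
\int_0^T\|\langle x\rangle^{-s}(1-\Delta)^{1/4}e^{it\Delta}u_0\|_{L^2}^2\,dt
\le C\|u_0\|_{L^2}^2,\qquad s>1/2,\quad \langle x\rangle=(1+|x|^2)^{1/2},
\]
go back to Constantin--Saut~\cite{CS}, Sj\"olin~\cite{Sj} and Vega~\cite{Ve}.
When no ray is trapped, such estimates were obtained for variable coefficients
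by Doi~\cite{Doi96,Doi05}, outside an obstacle by Burq, G\'erard and
Tzvetkov~\cite{BGT}, and with both an obstacle and a potential of quadratic
growth by Robbiano and Zuily~\cite{RZ}. A trapped ray destroys
them~\cite{Doi96,Bu04}.

For waves, the remedy for trapping is a damping term that every ray has to
cross. This is the geometric control condition of Rauch--Taylor~\cite{RT} and
Bardos--Lebeau--Rauch~\cite{BLR}, which Aloui and Khenissi~\cite{AK} adapted to
exterior domains. Aloui~\cite{Al} showed that under this condition the damping
$a(-\Delta)^{1/2}a$ regularizes the Schr\"odinger equation in a bounded
domain. The Kato estimate in exterior domains was then proved in~\cite{AKR}.

The proof in~\cite{AKR} starts from a Littlewood--Paley decomposition, which
requires a series of commutator estimates, and argues by contradiction with a
space-time semiclassical measure. Doi's smoothing theorem shows that this
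measure is not zero, and a pseudodifferential escape function shows that it
vanishes on the incoming set. Its propagation up to the boundary is treated
following~\cite{RZ}. Later, Khenissi and Royer~\cite{KR} obtained estimates
global in time by a dissipative Mourre method, for long range metrics with no
obstacle and no unbounded potential. Aloui and Louriemmi~\cite{AL} recently
reached higher Sobolev exponents for the flat Laplacian, taking the theorem
of~\cite{AKR} as their starting point.

One may ask whether the exterior problem needs any microlocal analysis beyond
what has long been known for waves in a bounded domain. We show that it does
not. The argument below uses no frequency decomposition, pseudodifferential
operator or defect measure. It rests on three observations.
\begin{itemize}
\item The natural case is that of data in $D(\Lambda^{1/2})$, an endpoint
which is excluded in~\cite{AKR}. There the smoothing norm is a weighted $H^1$
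norm, and the other cases follow by duality and interpolation.
\item A convex Morawetz weight that vanishes near the obstacle controls the
solution outside a large ball, whatever the rays do inside.
\item The outside of that ball can then be added to the control region. The
exterior condition becomes the usual geometric control condition in a bounded
domain.
\end{itemize}

Several of these ingredients have a history. The multiplier is
Morawetz's~\cite{Mo}. That estimates far from the origin ignore trapping is
known from Burq~\cite{Bu02}, Cardoso--Vodev~\cite{CV} and
Marzuola--Metcalfe--Tataru~\cite{MMT}. Multipliers were used at the $H^{1/2}$
level with unbounded potentials by D'Ancona and Fanelli~\cite{DF}, and were
built from a Riemannian distance in~\cite{HTW,BCS}. Passing from waves to the
Schr\"odinger equation through a stationary inequality follows
Burq--Zworski~\cite{BZ} and Miller~\cite{Mi}. Duality arguments for the damped
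equation appear in~\cite{KR,AL}.

We now fix the setting, which is that of~\cite{AKR}. Let $K\subset\R^d$ be
compact, and assume that $\Omega=\R^d\setminus K$ has a smooth boundary. Let
\[
\tilde P=\sum_{j,k=1}^dD_j(b^{jk}D_k)+V,\qquad D_j=-i\partial_j,
\]
where $b^{jk}=b^{kj}$ and $V$ are real and smooth on $\R^d$. We write
$b=(b^{jk})$ and assume that, for some $c>0$,
\begin{equation}\label{ell}
p(x,\xi):=b(x)\xi\cdot\xi\ge c|\xi|^2,\qquad x,\xi\in\R^d,
\end{equation}
and that on $\Omega$, for every multi-index $\beta$,
\begin{equation}\label{hyp}
\left\{
\begin{array}{ll}
|\partial^\beta b|\le C_\beta\langle x\rangle^{-|\beta|},
&\nabla b=o(1/|x|)\ \text{ as }|x|\to\infty,\\[3pt]
|\partial^\beta V|\le C_\beta\langle x\rangle^{2-|\beta|},& V\ge -C_0 .
\end{array}\right.
\end{equation}
Let $P$ be the Dirichlet realization of $\tilde P$, that is, its Friedrichs
extension from $\Con_0^\infty(\Omega)$, and let $\Lambda=(P+1+C_0)^{1/2}$.
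Given a real function $a\in\Con_0^\infty(\overline\Omega)$, we consider
\begin{equation}\label{eq}
\left\{
\begin{array}{l}
(D_t+P)u-ia\Lambda au=f\quad\text{in }(0,+\infty)\times\Omega,\\[3pt]
u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0 .
\end{array}\right.
\end{equation}
The generalized bicharacteristics of $p$ project onto the generalized
geodesics of the metric $g=b^{-1}$ in $\overline\Omega$
(see~\cite{MS} and \cite[Section 24.3]{Ho}). We parametrize these by arc
length, and we write $B_R=\{|x|<R\}$.

\begin{definition}[E.G.C.]
A set $\omega\subset\Omega$ satisfies the exterior geometric control condition
if, for each ball $B_R\supset K$, there is a time $T_R$ such that any
generalized geodesic which stays in $B_R$ during $[0,T_R]$ meets $\omega$
during that interval.
\end{definition}

As in~\cite{AKR}, we also suppose that the geodesics have no contact of
infinite order with $\partial\Omega$.

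\begin{theorem}\label{main}
Assume \eqref{ell}, \eqref{hyp}, and that $\omega=\{x\in\Omega:\ a^2(x)>0\}$
satisfies the E.G.C. Let $T>0$, $\alpha\in[-1/2,1/2]$ and $s>1/2$. There is a
constant $C$ such that, for all $u_0\in\Con_0^\infty(\Omega)$ and
$f\in\Con_0^\infty(\R^+\times\Omega)$, the solution of \eqref{eq} satisfies
\begin{multline*}
\int_0^T\|\Lambda^{\alpha+1/2}\langle x\rangle^{-s}u\|_{L^2(\Omega)}^2\,dt
+\sup_{t\in[0,T]}\|\Lambda^\alpha u(t)\|_{L^2(\Omega)}^2\\
\le C\Big(\|\Lambda^\alpha u_0\|_{L^2(\Omega)}^2
+\int_0^T\|\Lambda^{\alpha-1/2}\langle x\rangle^{s}f\|_{L^2(\Omega)}^2\,dt\Big).
\end{multline*}
\end{theorem}

Multiplying $u$ and $f$ by $e^{-i(1+C_0)t}$ replaces $V$ by $V+1+C_0$. From
now on, therefore, $V\ge1$ in $\Omega$ and $\Lambda=P^{1/2}\ge1$.

\begin{remarks}\leavevmode
\begin{enumerate}
\item Theorem 1.2 of~\cite{AKR} is the case $|\alpha|<1/2$, $1/2<s\le1$. The
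choice $a=0$ gives the non-trapping estimate of~\cite{RZ}, which is not used
in the proof.

\item Apart from textbook facts, we quote one result: the exponential decay of
damped waves in a bounded domain (Theorem~\ref{blr}). It depends on the
Melrose--Sj\"ostrand theory of propagation at the boundary, which we do not
reprove. An input of this kind is needed to exploit a hypothesis on
generalized geodesics, and \cite{AKR} imports it in the form of the
propagation of defect measures. Everything concerning spatial infinity, the
potential, the nonlocal damping and the Schr\"odinger evolution is proved here.

\item It is enough to assume the E.G.C.\ on one large ball. Let
$\Gamma^l_{jk}$ be the Christoffel symbols of $g$. Along a geodesic,
\begin{equation}\label{virial}
\frac{d^2}{dt^2}|x|^2=2|\dot x|^2-2\sum_{j,k,l}x_l\Gamma^l_{jk}(x)\dot x_j\dot x_k .
\end{equation}
Since $\Gamma=o(1/|x|)$, this is positive in $\{|x|\ge R\}$ when $R$ is large;
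for the flat metric any $R$ will do. Suppose that the condition holds on such
a ball $B_R\supset K$, and let $R'>R$. A geodesic cannot remain in
$\{R\le|x|\le R'\}$ longer than some time $T'$, and it does not return to
$B_R$ after leaving it. So the condition holds on $B_{R'}$ with
$T_{R'}=T_R+2T'$. It passes trivially to smaller balls.
\end{enumerate}
\end{remarks}

Theorem~\ref{main} is proved in Section~\ref{proofs}. Appendix~\ref{app}
contains two elementary inequalities and the construction of the convex weight.

\section{Proofs}\label{proofs}

The proof goes as follows. We first reduce the theorem to the case
$\alpha=1/2$. The energy inequality then controls the damping term, and a
Fourier transform in time leaves a stationary inequality for $P$ alone. We
prove that inequality outside a ball with a multiplier, and inside the ball by
geometric control.

We write $w=\langle x\rangle^{-s}$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the
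norm and inner product of $L^2(\Omega)$. Let $\cH^\sigma$, $\sigma\in\R$, be
the Hilbert scale with norms $\|v\|_\sigma=\|\Lambda^\sigma v\|$. Thus
$\cH^2=D(P)$ and
\[
\|v\|_1^2=\int_\Omega \big(b\nabla v\cdot\nabla\bar v+V|v|^2\big)\,dx .
\]
If a smooth function $\varphi$ is bounded together with its first and second
derivatives, then $\|[P,\varphi]v\|\le C\|v\|_1$, and multiplication by
$\varphi$ is bounded on $\cH^1$ and $\cH^2$. This applies to $a$ and $w$.
Finally, the spectral theorem gives
\begin{equation}\label{poisson}
\int_0^\infty\|e^{-t\Lambda}v\|_1^2\,dt=\tfrac12\|v\|_{1/2}^2 .
\end{equation}

\subsection{Reduction to the case $\alpha=1/2$}

With $f=wh$, equation \eqref{eq} reads
\begin{equation}\label{evol}
\partial_tu=-iPu-a\Lambda au+iwh,\qquad u(0)=u_0 .
\end{equation}
The operator $-a\Lambda a$ is dissipative and bounded from $\cH^1$ to $L^2$,
so its relative bound with respect to $P$ is zero. Hence $-iP-a\Lambda a$,
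with domain $\cH^2$, generates a contraction semigroup. We call the data
\emph{regular} if $u_0\in\cH^2$ and $h\in\Con^1([0,T];L^2)$. The solution then
lies in $\Con^1([0,T];L^2)\cap\Con([0,T];\cH^2)$; see
\cite[Sections 3.3 and 4.2]{Pa}. Theorem~\ref{main} follows if we prove
\begin{equation}\label{S}\tag{$S_\alpha$}
\|u(t_0)\|_\alpha^2+\int_0^{t_0}\|wu\|_{\alpha+1/2}^2\,dt
\le C\Big(\|u_0\|_\alpha^2+\int_0^{t_0}\|h\|_{\alpha-1/2}^2\,dt\Big)
\end{equation}
for regular data, with $C$ independent of $t_0\in(0,T]$.

\begin{proposition}\label{dual}
The estimate $(S_{1/2})$ implies \eqref{S} for all $\alpha\in[-1/2,1/2]$.
\end{proposition}

\begin{proof}
The operators $P$ and $a\Lambda a$ are symmetric and commute with complex
conjugation. They are therefore symmetric for the bilinear form
$\int_\Omega v\tilde v\,dx$. Let $\tilde u$ be a second solution of
\eqref{evol}, with regular data $(\tilde u_0,\tilde h)$. Integrating the
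derivative of $t\mapsto\int_\Omega u(t)\tilde u(t_0-t)\,dx$, we find
\[
\int_\Omega u(t_0)\tilde u_0+i\int_0^{t_0}\!\!\int_\Omega wu(t)\,\tilde h(t_0-t)
=\int_\Omega u_0\tilde u(t_0)+i\int_0^{t_0}\!\!\int_\Omega h(t)\,w\tilde u(t_0-t).
\]
By $(S_{1/2})$ for $\tilde u$, the modulus of the right side is at most
\[
C\Big(\|u_0\|_{-1/2}^2+\int_0^{t_0}\|h\|_{-1}^2\,dt\Big)^{1/2}
\Big(\|\tilde u_0\|_{1/2}^2+\int_0^{t_0}\|\tilde h\|^2\,dt\Big)^{1/2}.
\]
Regular data are dense in $\cH^{1/2}\times L^2(0,t_0;L^2)$, so taking the
supremum over $(\tilde u_0,\tilde h)$ gives $(S_{-1/2})$.

Thus, for $\alpha=\pm1/2$, the map $(u_0,h)\mapsto(u(t_0),wu)$ extends to a
bounded operator
\[
\cH^\alpha\times L^2(0,t_0;\cH^{\alpha-1/2})\longrightarrow
\cH^\alpha\times L^2(0,t_0;\cH^{\alpha+1/2}),
\]
uniformly in $t_0$. In a spectral representation of $\Lambda$ these are
weighted $L^2$ spaces, and complex interpolation gives the intermediate values
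of $\alpha$.
\end{proof}

\subsection{Reduction to a stationary estimate}

Let $\phi$ and $R_0$ be given by Lemma~\ref{weight}. The function $\phi$ is
convex for the metric $g$, vanishes near $K$, and has bounded derivatives of
every positive order. We set
\[
X=b\nabla\phi,\qquad Mv=X\cdot\nabla v+\tfrac12(\dv X)v .
\]
The operator $M$ is skew-symmetric on $\cH^1$. Since $|\nabla w|\le sw$, we have
\begin{equation}\label{M}
\|Mv\|\le C\|v\|_1,\qquad \|wMv\|\le C\|wv\|_1 .
\end{equation}
The next statement is proved in Sections~\ref{outside} and~\ref{inside}.

\begin{proposition}\label{stat}
There are $C_1,C_2>0$ such that, for all $\tau\in\R$ and $v\in\cH^2$,
\begin{equation}\label{stateq}
\|wv\|_1^2\le C_1\re\big((P-\tau)v,Mv\big)
+C_2\big(\|(P-\tau)v\|^2+\|av\|_1^2+\|v\|_{1/2}^2\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of $(S_{1/2})$, assuming Proposition~\ref{stat}]
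For regular data, the quantities
\[
N^2=\int_0^{t_0}\|wu\|_1^2\,dt,\qquad A^2=\int_0^{t_0}\|h\|^2\,dt,\qquad
E=\sup_{[0,t_0]}\|u\|_{1/2}^2+\int_0^{t_0}\|au\|_1^2\,dt
\]
are finite. The constants below depend on $T$ but not on $t_0$.

\smallskip
\emph{The energy inequality.} Taking the inner product of \eqref{evol} with
$\Lambda u$ gives
\[
\tfrac12\tfrac{d}{dt}\|u\|_{1/2}^2=-\re(\Lambda au,a\Lambda u)+\re(ih,w\Lambda u).
\]
By Lemma~\ref{comm}, replacing $a\Lambda u$ by $\Lambda au$ and $w\Lambda u$ by
$\Lambda wu$ produces errors of norm at most $C\|u\|_{1/2}$. Hence
\[
\tfrac{d}{dt}\|u\|_{1/2}^2+\|au\|_1^2\le C\|u\|_{1/2}^2+\|h\|^2+2\|h\|\,\|wu\|_1,
\]
and Gronwall's lemma yields
\begin{equation}\label{energy}
E\le C\big(\|u_0\|_{1/2}^2+A^2+AN\big).
\end{equation}

\emph{The bound on $N$.} We extend $u$ from $[0,t_0]$ to $\R$ by
\[
u(t)=e^{-itP+t\Lambda}u_0\quad(t<0),\qquad
u(t)=e^{-(t-t_0)(iP+\Lambda)}u(t_0)\quad(t>t_0).
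\]
Then $u\in L^2(\R;\cH^2)\cap H^1(\R;L^2)$. Let $F=(D_t+P)u$. The Fourier
transform $\hat u(\tau)=\int e^{i\tau t}u(t)\,dt$ satisfies
$(P-\tau)\hat u=\hat F$. We apply \eqref{stateq} to $\hat u(\tau)$ and
integrate in $\tau$. Plancherel's formula gives
\[
N^2\le C\int_\R\big(|(F,Mu)|+\|F\|^2+\|au\|_1^2+\|u\|_{1/2}^2\big)\,dt .
\]
Outside $[0,t_0]$ we have $F=\pm i\Lambda u$, so the integrand is at most
$C\|u\|_1^2$. By \eqref{poisson}, this part of the integral is at most $CE$.
On $[0,t_0]$ we have $F=wh+ia\Lambda au$. As $a$ has compact support,
\[
\|F\|\le\|w^{-1}F\|\le\|h\|+C\|au\|_1,
\]
while \eqref{M} gives $|(F,Mu)|\le C\|w^{-1}F\|\,\|wu\|_1$. Therefore
$N^2\le C(E+A^2)^{1/2}N+C(E+A^2)$, and so $N^2\le C(E+A^2)$.

With \eqref{energy}, we obtain
$E+N^2\le C(\|u_0\|_{1/2}^2+A^2+AN)$. Absorbing $AN$ proves $(S_{1/2})$.
\end{proof}

\subsection{The estimate outside a ball}\label{outside}

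This step does not use the E.G.C. We set
\[
I(v)=\int_{|x|\ge R_0}w^2|\nabla v|^2\,dx .
\]

\begin{lemma}\label{ext}
There are $C,C'>0$ such that, for all $\tau\in\R$ and $v\in\cH^2$,
\[
I(v)\le C\re\big((P-\tau)v,Mv\big)+C'\|v\|_{1/2}^2 .
\]
\end{lemma}

\begin{proof}
Since $\re(v,Mv)=0$, we may take $\tau=0$. Since $P$ and $M$ have real
coefficients, we may take $v$ real. We may also assume that $v$ has bounded
support. Indeed, both sides are continuous on $\cH^2$, and
$\theta(x/n)v\to v$ in $\cH^2$ if $\theta\in\Con_0^\infty(\R^d)$ equals $1$
near the origin.

The field $X$ vanishes near $K$, and $v\in H^2_{\rm loc}(\Omega)$. Integration
by parts thus produces no boundary term, and gives
\begin{equation}\label{mor}
(Pv,Mv)=\int_\Omega Q(x,\nabla v)\,dx
-\int_\Omega\Big(\tfrac14\dv(b\nabla\dv X)+\tfrac12X\cdot\nabla V\Big)v^2\,dx,
\end{equation}
where
\[
Q(x,\xi)=\sum_{j,k,l}\Big(b^{jk}(\partial_kX^l)\xi_j\xi_l
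-\tfrac12X^l(\partial_lb^{jk})\xi_j\xi_k\Big).
\]
In terms of the Hamilton field $H_p$ we have $Q=\frac12H_p(X\cdot\xi)$ and
$X\cdot\xi=\frac12H_p\phi$. The integral curves of $H_p$ project onto
geodesics with velocity $2b\xi$, so
\[
Q(x,\xi)=\tfrac14H_p^2\phi=(\Hess_g\phi)(b\xi,b\xi).
\]
By Lemma~\ref{weight}, $Q\ge0$ everywhere. Since $2s>1$, the same lemma gives
$Q\ge cw^2|\xi|^2$ for $|x|\ge R_0$. The first integral in \eqref{mor} is thus
at least $cI(v)$. The modulus of the second is at most
$C\int(1+|\nabla V|)v^2\,dx$, which is at most $C\|v\|_{1/2}^2$ by
Lemma~\ref{pot}.
\end{proof}

\subsection{The estimate in a ball and end of proof}\label{inside}

We use the following classical theorem of Bardos, Lebeau and Rauch~\cite{BLR};
see Lebeau~\cite{Le} for this formulation. If $U$ is not connected, it is
applied to each of its finitely many components.

\begin{theorem}[\cite{BLR,Le}]\label{blr}
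Let $U\subset\R^d$ be a bounded open set with smooth boundary. Let $g$ be a
smooth metric on $\overline U$ whose geodesics have no contact of infinite
order with $\partial U$, and let $0\le\kappa\in\Con^\infty(\overline U)$.
Assume that, for some $T_0$, every generalized geodesic of $\overline U$ of
length $T_0$ meets $\{\kappa>0\}$. Then there are $C,\delta>0$ such that the
finite energy solutions of
\[
\partial_t^2Y-\Delta_gY+\kappa\,\partial_tY=0,\qquad Y|_{\partial U}=0,
\]
satisfy, for $t\ge0$,
\[
\|(Y,\partial_tY)(t)\|_{H_0^1\times L^2}\le
Ce^{-\delta t}\|(Y,\partial_tY)(0)\|_{H_0^1\times L^2}.
\]
\end{theorem}

Under these assumptions, for all $\lambda\in\R$ and $z\in H^2(U)\cap H_0^1(U)$,
\begin{equation}\label{res}
\|z\|_{H_0^1(U)}\le C\|(-\Delta_g-\lambda^2+i\lambda\kappa)z\|_{L^2(U)} .
\end{equation}
Indeed, $Y=e^{i\lambda t}z$ solves the damped wave equation with source
$e^{i\lambda t}(-\Delta_g-\lambda^2+i\lambda\kappa)z$, and the norm of
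$(Y,\partial_tY)$ does not depend on $t$. Estimating this norm by Duhamel's
formula and letting $t\to+\infty$ gives \eqref{res}.

\begin{lemma}\label{int}
Let $R=R_0+1$. There is $C>0$ such that, for all $\tau\in\R$ and $v\in\cH^2$,
\[
\int_{\Omega\cap B_R}|\nabla v|^2\,dx\le
C\big(\|(P-\tau)v\|^2+\|av\|_1^2+\|v\|^2+I(v)\big).
\]
\end{lemma}

\begin{proof}
Choose $L>R$ so large that \eqref{virial} is positive on $\{|x|=L\}$, and let
$U=\Omega\cap B_L$. A geodesic tangent to the outer sphere has contact of order
two with it, so there is no contact of infinite order with $\partial U$. Take a
smooth $\zeta\ge0$ which vanishes in $B_{R_0}$ and equals $1$ outside $B_R$,
and set $\kappa=a^2+\zeta$.

Consider a generalized geodesic of $\overline U$ of length $T_R$. If it stays
in $B_R$, it is a generalized geodesic of $\overline\Omega$, and it meets
$\omega$ by the E.G.C. Otherwise it contains a point where $\zeta=1$. In both
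cases it meets $\{\kappa>0\}$. Hence \eqref{res} holds.

Let $\chi\in\Con_0^\infty(B_L)$ be equal to $1$ in $B_R$, and put $y=\chi v$
and $G=(P-\tau)y$. By elliptic regularity, $y\in H^2(U)\cap H^1_0(U)$. We
claim that
\begin{equation}\label{claim}
\|\nabla y\|\le C\big(\|G\|+\|\kappa y\|_1+\|y\|\big).
\end{equation}
For $\tau\le0$ this follows from $\|y\|_1^2\le(G,y)$. Let $\tau=\lambda^2$ with
$\lambda>0$. If $m=(\det g)^{1/4}$, then $m^{-1}\tilde Pm=-\Delta_g+W$, where
$W$ is a smooth function, bounded on $U$. So \eqref{res} with $z=y/m$ gives
\[
\|\nabla y\|\le C\big(\|G\|+\lambda\|\kappa y\|+\|y\|\big).
\]
Moreover,
\begin{align*}
\lambda^2\|\kappa y\|^2=\re(Py-G,\kappa^2y)
&=\|\kappa y\|_1^2-\int_U p(x,\nabla\kappa)|y|^2\,dx-\re(G,\kappa^2y)\\
&\le\|\kappa y\|_1^2+C\|G\|\,\|y\| .
\end{align*}
This proves \eqref{claim}.

Finally, $G=\chi(P-\tau)v+[P,\chi]v$ and $\kappa y=\chi a(av)+\zeta\chi v$. The
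terms $[P,\chi]v$ and $\zeta\chi v$ involve only the values of $v$ in
$\{R_0\le|x|\le L\}$, where $w^{-1}$ and $V$ are bounded. Thus
\[
\|[P,\chi]v\|^2+\|\zeta\chi v\|_1^2\le C\big(I(v)+\|v\|^2\big),
\]
and the lemma follows from \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stat}]
By Lemma~\ref{pot} and Lemma~\ref{int},
\begin{align*}
\|wv\|_1^2&\le C\int_\Omega w^2\big(|\nabla v|^2+V|v|^2\big)\,dx\\
&\le C\big(I(v)+\|(P-\tau)v\|^2+\|av\|_1^2+\|v\|_{1/2}^2\big).
\end{align*}
Bounding $I(v)$ by Lemma~\ref{ext} gives \eqref{stateq}.
\end{proof}

We have now proved $(S_{1/2})$, and Theorem~\ref{main} follows from
Proposition~\ref{dual}.

\appendix
\section{Appendix}\label{app}

We prove here the lemmas used in Section~\ref{proofs}. The first is the only
commutator estimate for $\Lambda$ that we need. A sharper bound for the flat
Laplacian is given in \cite[Proposition 1.1]{AL}, whose proof also uses the
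identity~\eqref{sylv}.

\begin{lemma}\label{comm}
Let $\varphi$ be smooth and bounded together with its first and second
derivatives. Then $\|[\Lambda,\varphi]v\|\le C\|v\|_{1/2}$ for all $v\in\cH^2$.
\end{lemma}

\begin{proof}
The operator $Z=[\Lambda,\varphi]$ is bounded from $\cH^2$ to $\cH^1$ and from
$\cH^1$ to $L^2$. On $\cH^2$ it satisfies
\begin{equation}\label{sylv}
\Lambda Z+Z\Lambda=[P,\varphi].
\end{equation}
So the function $e^{-t\Lambda}Ze^{-t\Lambda}v$, which tends to $0$ as
$t\to+\infty$, has derivative $-e^{-t\Lambda}[P,\varphi]e^{-t\Lambda}v$. Since
$\Lambda\ge1$, we get
\[
\|Zv\|\le C\int_0^\infty e^{-t}\|e^{-t\Lambda}v\|_1\,dt\le C\|v\|_{1/2},
\]
by the Cauchy--Schwarz inequality and \eqref{poisson}.
\end{proof}

\begin{lemma}\label{pot}
For $v\in\cH^1$ we have
$\int_\Omega(w^2V+|\nabla V|)|v|^2\,dx\le C\|v\|_{1/2}^2$.
\end{lemma}

\begin{proof}
Since $V\le C\langle x\rangle^2$ and $2s>1$, we have $w^2V\le CV^{1/2}$ in
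$\Omega$. On $\R^d$, $V$ is bounded below by some constant $-C'$, and its
Hessian is bounded by some $C''>0$. Taylor's formula gives
\[
-C'\le V\big(x-\nabla V(x)/C''\big)\le V(x)-|\nabla V(x)|^2/(2C'').
\]
Hence $|\nabla V|\le CV^{1/2}$ in $\Omega$ (Glaeser's inequality). Finally,
$V\le P$ as quadratic forms and the square root is operator monotone, so
$(V^{1/2}v,v)\le(\Lambda v,v)=\|v\|_{1/2}^2$.
\end{proof}

It remains to construct the weight. The assumption $\nabla b=o(1/|x|)$ is too
weak for a function of $|x|$ to serve in general, so we use a Riemannian
distance instead. The next lemma is a Hessian comparison of the kind studied
by Greene and Wu~\cite{GW}. The facts about Jacobi fields that we use can be
found in~\cite{dC}.

\begin{lemma}\label{dist}
There is a metric $\tilde g$ on $\R^d$, equal to $g$ outside a compact set,
with the following property. The $\tilde g$-distance $\rho$ to the origin is
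smooth on $\R^d\setminus\{0\}$, where it satisfies $c|x|\le\rho\le C|x|$ and
\[
\Hess_{\tilde g}\rho\ge\frac{\tilde g-d\rho\otimes d\rho}{2(1+\rho)} .
\]
\end{lemma}

\begin{proof}
By \eqref{ell} and \eqref{hyp}, $\partial g=o(|x|^{-1})$ and
$\partial^3g=O(|x|^{-3})$. Taylor's formula for $\partial g$ with step
$\varepsilon|x|$, $0<\varepsilon\le1/2$, gives
$|x|^2|\partial^2g|\le o(1)/\varepsilon+C\varepsilon$. Hence
$\partial^2g=o(|x|^{-2})$.

Take a smooth $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,+\infty)$, and set
\[
\tilde g=\theta_ng+(1-\theta_n)\mathrm{Id},\qquad
\theta_n(x)=\theta(n^{-1}\log|x|).
\]
These metrics are equivalent to the Euclidean one, uniformly in $n$, and so
are complete. We have $\theta_n=0$ for $|x|\le e^n$, and
$|x||\partial\theta_n|+|x|^2|\partial^2\theta_n|\le C/n$. Therefore
\[
\varepsilon_n:=\sup_{\R^d}\big(\langle x\rangle|\partial\tilde g|
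+\langle x\rangle^2|\partial^2\tilde g|\big)\longrightarrow0 .
\]
The Christoffel symbols of $\tilde g$ are $O(\varepsilon_n\langle x\rangle^{-1})$,
and its sectional curvatures are $O(\varepsilon_n\langle x\rangle^{-2})$.

Let $\gamma$ be any unit speed geodesic of $\tilde g$ with $\gamma(0)=0$. For
large $n$, formula \eqref{virial} for $\tilde g$ gives
$(|\gamma|^2)''\ge|\dot\gamma|^2$. Hence
\begin{equation}\label{escape}
ct\le|\gamma(t)|\le Ct,\qquad t\ge0,
\end{equation}
with constants independent of $n$ and $\gamma$. We may thus fix $n$ so that the
sectional curvatures at $\gamma(t)$ are at most $\frac14(1+t)^{-2}$, for all
$\gamma$ and $t\ge0$.

Let $J\not\equiv0$ be a Jacobi field normal to $\gamma$ with $J(0)=0$, and let
$\ell=|J|_{\tilde g}$. As long as $\ell>0$, the Jacobi equation and the
Cauchy--Schwarz inequality give $\ell''\ge-\frac14(1+t)^{-2}\ell$. The function
$q=\sqrt{1+t}$ solves $q''=-\frac14(1+t)^{-2}q$. So $\ell'q-\ell q'$ is
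nondecreasing, and its limit at $t=0$ is $|J'(0)|_{\tilde g}>0$. It follows that
\begin{equation}\label{jac}
\ell'>\frac{\ell}{2(1+t)} .
\end{equation}
In particular $\ell$ increases, so it never vanishes for $t>0$.

Thus $\exp_0$ is a local diffeomorphism, and it is proper by \eqref{escape}. It
is therefore a covering of $\R^d$, and hence a diffeomorphism. Consequently
$\rho(\gamma(t))=t$, the function $\rho$ is smooth off the origin, and it is
comparable to $|x|$. For $t>0$, every vector normal to $\dot\gamma(t)$ is the
value $J(t)$ of a normal Jacobi field vanishing at $0$, and
\[
(\Hess_{\tilde g}\rho)(\dot\gamma,\cdot)=0,\qquad
(\Hess_{\tilde g}\rho)(J,J)=\tilde g(J',J)=\ell\ell' .
\]
The lemma now follows from \eqref{jac}.
\end{proof}

\begin{lemma}\label{weight}
There are $R_0\ge2$ with $K\subset B_{R_0}$, and a real function
$\phi\in\Con^\infty(\R^d)$ vanishing near $K$, such that all derivatives of
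$\phi$ of positive order are bounded and
\[
\Hess_g\phi\ge0\ \text{ in }\R^d,\qquad
\Hess_g\phi\ge\frac{c}{|x|\log^2|x|}\,\mathrm{Id}\ \text{ for }|x|\ge R_0 .
\]
\end{lemma}

\begin{proof}
Let $\Phi(t)=\int_0^t\big(1-1/\log(9+r)\big)\,dr$. For $t\ge0$,
\[
\tfrac12\le\Phi'(t)\le1,\qquad
\Phi''(t)=\frac1{(9+t)\log^2(9+t)}\le\frac1{4(1+t)} .
\]
The function $\psi_0=\Phi(\rho)$ is Lipschitz on $\R^d$ and tends to $+\infty$
at infinity. For large $|x|$, Lemma~\ref{dist} gives
\[
\Hess_g\psi_0=\Phi''(\rho)\,d\rho\otimes d\rho+\Phi'(\rho)\Hess_g\rho
\ge\Phi''(\rho)\,g\ge\frac{c}{|x|\log^2|x|}\,\mathrm{Id}.
\]

To bound the higher derivatives, we mollify. Let $\psi=\eta*\psi_0$, where
$0\le\eta\in\Con_0^\infty(B_1)$ and $\int\eta=1$. Then $\psi$ tends to
$+\infty$ at infinity, and its derivatives of positive order are bounded.
Recall that
$(\Hess_g\psi)_{jk}=\partial_j\partial_k\psi-\sum_l\Gamma^l_{jk}\partial_l\psi$.
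For large $|x|$ we therefore have
\[
(\Hess_g\psi-\eta*\Hess_g\psi_0)_{jk}(x)
=\sum_l\int\eta(x-y)\big(\Gamma^l_{jk}(y)-\Gamma^l_{jk}(x)\big)
\partial_l\psi_0(y)\,dy .
\]
This is $O(|x|^{-2})$, because $\nabla\Gamma=O(|x|^{-2})$. Hence there is
$R_1\ge2$ with $K\subset B_{R_1}$ such that
$\Hess_g\psi\ge c(|x|\log^2|x|)^{-1}\mathrm{Id}$ for $|x|\ge R_1$.

Finally, choose $\mu>\sup_{B_{R_1}}\psi$ and a smooth convex function $\Theta$
with $\Theta=0$ on $(-\infty,\mu]$ and $\Theta'=1$ on $[\mu+1,+\infty)$. The
function $\phi=\Theta(\psi)$ vanishes in $B_{R_1}$, has bounded derivatives of
every positive order, and satisfies
\[
\Hess_g\phi=\Theta'(\psi)\Hess_g\psi+\Theta''(\psi)\,d\psi\otimes d\psi\ge0 .
\]
The lemma holds for any $R_0\ge R_1$ such that $\psi\ge\mu+1$ outside $B_{R_0}$.
\end{proof}

\end{document}
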